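\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divf}{\operatorname{div}_f}
\newcommand{\Eu}{\mathcal{E}}

\begin{document}

\title[Rigidity without constant scalar curvature]{On the rigidity of gradient Ricci solitons without assuming constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 53C24, 53E20}
\keywords{Gradient Ricci soliton, scalar curvature, rigidity.}

\begin{abstract}
We derive a sixth-order equation for the scalar curvature of a gradient Ricci soliton and use it to remove the assumption of constant scalar curvature from the rank criterion for rigidity. Two inequalities at one critical point of the potential suffice, if the scalar curvature has a local minimum there. For shrinking solitons of bounded geometry with $R\geq k\lambda$, the conditions at that point need only hold approximately. This stability fails for expanding solitons.
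\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{gradient Ricci soliton} is a connected Riemannian manifold $(M^n,g)$ together with a function $f$, its \emph{potential}, whose Hessian $H_f$ satisfies
\begin{equation}\label{soliton}
Rc+H_f=\lambda g
\end{equation}
for a constant $\lambda$. Throughout, the soliton is \emph{shrinking} ($\lambda>0$) or \emph{expanding} ($\lambda<0$), and completeness is assumed only where stated. Following Petersen and Wylie \cite{PW1}, a complete soliton is \emph{rigid} if it is a flat bundle $N\times_\Gamma\mathbb{R}^m$, with $N$ Einstein and $f=\frac\lambda2|y|^2$ on the Euclidean factor, up to a constant. They showed that this happens exactly when the scalar curvature $R$ is constant and the Ricci eigenvalues lie between $0$ and $\lambda$.

Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} proved that on a complete soliton with constant scalar curvature the potential has critical points, $R=k\lambda$ for an integer $k$, and $Rc$ has rank $k$ at the critical points. Their main theorem states that such a soliton is rigid if the rank of $Rc$ is constant. A conjecture of Cao asserts that the rank condition is superfluous in the shrinking case. It has been confirmed in dimension four \cite{CZ}, for K\"ahler solitons \cite{HLOWZ}, and in dimension five or when $R\leq3\lambda$ \cite{Ho}. For shrinking solitons of any dimension, Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ} weakened the rank condition to the requirement that the critical set of $f$ be totally geodesic.

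All these results assume that $R$ is constant, so that $f$ is isoparametric. Our purpose is to obtain the constancy of $R$, as well as that of the rank, as a conclusion. Let $h_1,\dots,h_n$ be the eigenvalues of $H=\lambda^{-1}H_f=g-\lambda^{-1}Rc$, and let $R_{pqpq}$ be the sectional curvatures in an orthonormal eigenbasis. Set
$$
K=\sum_{p,q}R_{pqpq}\,h_ph_q .
$$

\begin{theorem}\label{main}
Let $(M,g,f)$ be a shrinking or expanding gradient Ricci soliton, not necessarily complete. Let $o$ be a critical point of $f$ such that
\begin{itemize}
\item[(i)] $R$ has a local minimum at $o$,
\item[(ii)] $\operatorname{rank}Rc\leq R/\lambda$ at $o$ or, more generally, $|Rc|^2\geq\lambda R$ at $o$,
\item[(iii)] $K(o)\leq0$.
\end{itemize}
Then $Rc$ is parallel, with eigenvalues in $\{0,\lambda\}$. In particular, a complete soliton is rigid if and only if it has such a point.
\end{theorem}

\begin{remark}
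Under (i) and (ii), $H(o)$ turns out to be the orthogonal projection onto $V=\ker Rc(o)$. Then $K(o)$ is the sum of the sectional curvatures inside $V$. It is also minus the sum of the sectional curvatures between $V$ and $V^\perp$. So (iii) holds if the sectional curvature at $o$ is non-negative, and also if it is non-positive. None of the three hypotheses can be omitted (Remark \ref{examples}).
\end{remark}

For shrinking solitons the criterion is stable: under a lower bound for $R$, approximate conditions at one point give exact rigidity.

\begin{theorem}\label{stable}
For every $n$ and $\Lambda>0$ there is $\varepsilon=\varepsilon(n,\Lambda)>0$ with the following property. Let $(M^n,g,f)$ be a complete gradient Ricci soliton with $\lambda=1$, $|Rm|\leq\Lambda$ and $R\geq k$, where $k\in\{0,\dots,n\}$. Suppose that at some critical point of $f$ the injectivity radius is at least $1/\Lambda$ and
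$$
R\leq k+\varepsilon,\qquad |Rc|^2\geq k-\varepsilon,\qquad K\leq\varepsilon .
$$
Then $R\equiv k$ and the soliton is rigid.
\end{theorem}

Colding and Minicozzi \cite{CM} and Li and Zhang \cite{LZ} proved that $N\times\mathbb{R}^m$ is isolated among shrinking solitons for certain Einstein manifolds $N$, including round spheres. Theorem \ref{stable} needs a curvature bound and the inequality $R\geq k$. In exchange it allows every Einstein factor and asks for closeness only at one point. Its analogue for expanding solitons is false (Remark \ref{examples}).

In the setting of \cite{FG} the two theorems give the following.

\begin{corollary}\label{csc}
Let $(M,g,f)$ be a complete shrinking or expanding gradient Ricci soliton with constant scalar curvature, and let $o$ be a critical point of $f$. Each of the following conditions implies rigidity:
\begin{itemize}
\item[(a)] $\nabla Rc(o)=0$;
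\item[(b)] $\tr Rc^3$ is constant;
\item[(c)] $\lambda=1$, $|Rm|\leq\Lambda$, $\operatorname{inj}(o)\geq1/\Lambda$ and $|\nabla Rc|^2(o)\leq2\varepsilon(n,\Lambda)$.
\end{itemize}
\end{corollary}

Constant rank forces constant Ricci eigenvalues in this setting, so (b) contains the main theorem of \cite{FG}. It also removes the assumption on $\tr Rc^4$ from the final remark of that paper. Along the critical set of a shrinking soliton with constant $R$ one has $|\nabla Rc|^2=3\lambda^2|II|^2$, where $II$ is the second fundamental form \cite{Ho}. Thus (a) contains the theorem of \cite{LLOQWZ}, and (c) is a pointwise gap theorem for $II$. We do not decide Cao's conjecture itself.

\section{Proof of the results.}

Theorem \ref{main} comes from comparing leading Taylor terms in an equation of order six for $R$. Two earlier ideas enter. Hor\'acio \cite{Ho} applied the Laplacian to the Bochner formula for $Rc$ along the critical set, for constant $R$. The strategy of excluding a leading Taylor coefficient by averaging, and then using analyticity, appears in \cite{LLOQWZ} for expansions normal to the critical set.

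We use orthonormal frames and sum over repeated indices. We write $\Delta_f=\Delta-\nabla_{\nabla f}$, and $\divf$ is the divergence with respect to $e^{-f}dv$, taken in the first index. For a symmetric tensor $S$ let $Rm(S)_{pr}=R_{pqrs}S_{qs}$. Put $Y=\nabla f/\lambda$ and $Z=Rm(H)$, so that $\nabla Y=H$ and $K=\langle Z,H\rangle$. The following identities are standard (see \cite{Br,PW1,PW2}):
\begin{gather*}
2Rc(\nabla f)=\nabla R,\qquad \divf Rm=0,\\
\Delta_fR=2\lambda R-2|Rc|^2,\qquad \Delta_fH=-2Z,\\
\Delta_fR_{pqrs}=2\lambda R_{pqrs}-R_{pqtu}R_{rstu}-2R_{ptru}R_{qtsu}+2R_{ptsu}R_{qtru}.
\end{gather*}
The Ricci identity for $Y$ and the derivative of the first of them give
\begin{gather}
\nabla_pH_{qr}-\nabla_qH_{pr}=R_{pqrs}Y_s,\label{codazzi}\\
(\nabla_pH_{qs})Y_s+(H^2-H)_{pq}=-\tfrac1{2\lambda^2}\nabla_p\nabla_qR.\label{hessR}
\end{gather}
The tensor
$$
C_{pqrs}=\nabla_p\nabla_qH_{rs}-\nabla_q\nabla_pH_{rs}=R_{pqrt}H_{ts}+R_{pqst}H_{rt}
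$$
satisfies
\begin{equation}\label{C}
\begin{split}
(\divf C)_{qrs}&=R_{pqrt}\nabla_pH_{ts}+R_{pqst}\nabla_pH_{rt},\\
Z_{qs}&=\lambda(H-H^2)_{qs}-C_{pqps}.
\end{split}
\end{equation}

\begin{lemma}\label{sixth}
Let $\Omega=\sum R_{pqrs}^2(h_p-h_r)(h_q-h_s)$, computed in an eigenbasis of $H$. Then
\begin{gather}
\Delta_f(\Delta_f+2\lambda)R=-4\lambda^2\left(|\nabla H|^2-2K\right),\label{four}\\
(\Delta_f-2\lambda)K=-6|Z|^2-\Omega+4\langle\nabla Z,\nabla H\rangle-2\langle Rm(\nabla_tH),\nabla_tH\rangle .\label{DK}
\end{gather}
Consequently $\Delta_f(\Delta_f^2-4\lambda^2)R=-8\lambda^2I$, where
$$
I=\tfrac12\Delta_f|\nabla H|^2-\lambda|\nabla H|^2+6|Z|^2+\Omega-4\langle\nabla Z,\nabla H\rangle+2\langle Rm(\nabla_tH),\nabla_tH\rangle .
$$
\end{lemma}

\begin{proof}
We have $|H|^2=n-\frac1{2\lambda^2}(\Delta_f+2\lambda)R$ and $\frac12\Delta_f|H|^2=|\nabla H|^2-2K$. This gives \eqref{four}. Since $(\nabla_tRm)(H)=\nabla_tZ-Rm(\nabla_tH)$, the product rule yields
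$$
\Delta_fK=\langle(\Delta_fRm)(H),H\rangle-4|Z|^2+4\langle\nabla Z,\nabla H\rangle-2\langle Rm(\nabla_tH),\nabla_tH\rangle .
$$
The first term on the right equals
$$
2\lambda K-2|Z|^2-\sum h_ph_q\left(R_{pqtu}^2-2R_{ptqu}R_{qtpu}\right).
$$
Squaring the Bianchi identity $R_{pqtu}=R_{ptqu}-R_{qtpu}$ shows that the last sum is $2\sum R_{pqrs}^2(h_ph_q-h_ph_r)=\Omega$. This proves \eqref{DK}. Finally, apply $\Delta_f-2\lambda$ to \eqref{four}.
\end{proof}

Where $H$ is close to an orthogonal projection we write $H=\Pi+E$, with $\Pi$ the spectral projection for the eigenvalues near $1$. Let $V$ be the image of $\Pi$. We use frames adapted to $V\oplus V^\perp$, with indices $a,b,c$ in $V$ and $i,j$ in $V^\perp$. Then $E$ is block diagonal and $|E|\leq2|H^2-H|$, while $\nabla\Pi=O(|\nabla H|)$ has only off-diagonal blocks. In an eigenbasis,
\begin{equation}\label{mixed}
C_{pqai}=(h_a-h_i)R_{pqia}\quad\text{(no sum)},\qquad R_{abij}=R_{bija}-R_{bjia}.
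\end{equation}
So every curvature component with indices of both kinds is $O(|C|)$, and
\begin{equation}\label{Omega}
\Omega=2\sum R_{abij}^2-2\sum R_{aibj}^2+O\left(|E||C|^2+|E|^2|Rm|^2\right).
\end{equation}

The negative term in \eqref{Omega} will be controlled by a lemma on polynomials. Use coordinates $z=(x_i,y_a)$ on $\mathbb{R}^n$, and put $\Eu=y_a\partial_a$. Let $\langle\,,\rangle_0$ be the Fischer inner product, in which distinct monomials are orthogonal and $\|z^\alpha\|_0^2=\alpha!$. For tensors we sum over all components.

\begin{lemma}\label{algebra}
Let $\ell\geq2$. Let $e=(e_{ab},e_{ij})$ be a symmetric block diagonal matrix of homogeneous polynomials of degree $\ell$. Let $\theta^{ai}_p$ be homogeneous polynomials of degree $\ell-1$, and put $F^{ai}_{pq}=\partial_p\theta_q^{ai}-\partial_q\theta_p^{ai}$. Suppose that
\begin{align}
\partial_ae_{ij}-\theta_i^{aj}&=y_cF^{ai}_{cj},\label{L1}\\
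\theta_a^{bi}-\partial_ie_{ab}&=y_cF^{ai}_{cb},\label{L2}\\
y_a\theta_b^{ai}&=0.\label{L3}
\end{align}
If $(e,\theta)\neq0$, then
$$
\mathcal{Q}:=\|\partial^2e\|_0^2+2\|\partial\theta\|_0^2+2\|F^{ai}_{bj}-F^{aj}_{bi}\|_0^2-2\|F^{ai}_{bj}\|_0^2>0 .
$$
\end{lemma}

\begin{proof}
Define tensors with indices $a,b,i,j$ by
$$
A=\partial_b\theta_j^{ai},\quad B=\partial_j\theta_b^{ai},\quad U=\partial_a\partial_be_{ij},\quad W=\partial_i\partial_je_{ab},\quad \Psi=\partial_b\partial_j(y_c\theta_c^{ai}).
$$
Let $\sigma$ exchange $i$ and $j$, and let $\tau$ exchange $a$ and $b$. Since $F^{ai}_{bj}=A-B$,
$$
\mathcal{Q}=\|\partial^2e\|_0^2+2\|\partial_i\theta_j\|_0^2+2\|\partial_a\theta_b\|_0^2+2\|(1-\sigma)(A-B)\|_0^2+4\langle A,B\rangle_0 ,
$$
where the upper indices of $\theta$ are suppressed. Applying $\partial_b$ to \eqref{L1} and $\partial_j$ to \eqref{L2} gives
\begin{equation}\label{AB}
(\Eu+1+\sigma)A=\Psi+U,\qquad(\Eu+1-\tau)B=\Psi-W .
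\end{equation}

The operators $\Eu,\sigma,\tau$ commute and are self-adjoint. So we may estimate $\langle A,B\rangle_0$ separately on each joint eigenspace, say with $\Eu=d$. The part of \eqref{L3} that is linear in $y$ says that $\theta_b^{ai}(x,0)=0$. Hence $B$ has no component with $d=0$.

Let $d\geq1$. Since $U+W$ is fixed by $\sigma$ and $\tau$, equations \eqref{AB} show that $A$ is a positive multiple of $B$ unless $\sigma=\tau=1$. In that remaining case $(d+2)A-dB=U+W$, and so
$$
4\langle A,B\rangle_0\geq-\frac{\|U+W\|_0^2}{d(d+2)}\geq-\frac23\left(\|U\|_0^2+\|W\|_0^2\right).
$$
Summing over the eigenspaces, we obtain
$$
\mathcal{Q}\geq\tfrac13\|\partial^2e\|_0^2+2\|\partial_i\theta_j\|_0^2+2\|\partial_a\theta_b\|_0^2+2\|(1-\sigma)(A-B)\|_0^2 .
$$

Suppose the right side vanishes. Then $e=0$. Also $\theta_b$ is independent of $y$, hence zero. Thus $B=\Psi=0$ and $\sigma A=A$, and \eqref{AB} gives $A=0$. All first derivatives of $\theta$ now vanish, so $\theta=0$.
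\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^n$. The operator $\Delta-z\cdot\partial$ is symmetric in $L^2(\gamma)$. It follows that, for a homogeneous polynomial $v$ of degree $d$ and a harmonic homogeneous polynomial $u$ of degree $d-2$,
\begin{equation}\label{gauss}
\int\Delta v\,d\gamma=d\int v\,d\gamma,\qquad\int uv\,d\gamma=\frac12\int u\,\Delta v\,d\gamma .
\end{equation}
Moreover,
\begin{equation}\label{fischer}
\int v^2d\gamma\geq\|v\|_0^2,\quad\text{with equality if $v$ is harmonic.}
\end{equation}
Indeed, $\|v\|_0$ is the $L^2(\gamma)$ norm of the projection of $v$ onto the span of the Hermite polynomials of degree $d$, and a harmonic $v$ lies in this span.

\begin{proof}[Proof of Theorem \ref{main}]
The rank condition in (ii) implies $|Rc|^2\geq\lambda R$ by the Cauchy--Schwarz inequality. Thus $\Delta R(o)\leq0$, and (i) gives $\nabla^2R(o)=0$. By \eqref{hessR}, $H(o)$ is an orthogonal projection. Choose a smooth adapted frame near $o$, and normal coordinates $z=(x,y)$ that agree with it at $o$. Then $Y_a=y_a+O(|z|^2)$ and $Y_i=O(|z|^2)$. Ricci solitons are real analytic \cite{Ko}, so a tensor built from the curvature and its derivatives either vanishes identically or has a leading Taylor term at $o$.

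If $R$ is not constant, let $w$ be the leading term of $R-R(o)$. By (i) it is non-negative, so its degree $\nu$ is even and at least $4$. By \eqref{gauss},
\begin{equation}\label{positive}
\int\Delta^sw\,d\gamma>0\qquad\text{whenever }2s\leq\nu .
\end{equation}
Hence the left side of \eqref{four} is non-negative at $o$, and it is positive if $\nu=4$. By (iii) the right side is at most $-4\lambda^2|\nabla H|^2$. We conclude that $\nabla H(o)=0$, and that $R$ is constant or $\nu\geq6$. In view of Lemma \ref{sixth} and \eqref{positive},
\begin{equation}\label{sign}
\text{$I\equiv0$, or its leading term has degree $\nu-6$ and negative $\gamma$-mean.}
\end{equation}
The first case occurs exactly when $R$ is constant.

Suppose that $\nabla H\not\equiv0$. Let $T$ be its leading term, of degree $\ell-1\geq1$. Then $H^2-H$ and $E$ are $O(|z|^\ell)$, while $C$ and $Z=-\frac12\Delta_fH$ are $O(|z|^{\ell-2})$. Let $e$ be the term of degree $\ell$ of $E$, and $\theta_p^{ai}$ the term of degree $\ell-1$ of $\nabla_p\Pi_{ai}$. The matrix $T_p$ has diagonal blocks $\partial_pe$ and off-diagonal blocks $\theta_p$, so $(e,\theta)\neq0$. The terms of degree $\ell-2$ of $C$ and $Z$ are
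$$
C^0_{pq}=\partial_pT_q-\partial_qT_p,\qquad\zeta=-\tfrac12\partial_pT_p .
$$
By \eqref{mixed}, the term of that degree of $R_{pqia}$ is the off-diagonal block $F^{ai}_{pq}$ of $C^0$.

By \eqref{Omega}, $I=O(|z|^{2\ell-4})$. Therefore \eqref{sign} gives $R-R(o)=O(|z|^{2\ell+2})$. The terms of degree $\ell-1$ in \eqref{codazzi}, for $(p,q,r)=(a,i,j)$ and $(a,i,b)$, are \eqref{L1} and \eqref{L2}. The term of degree $\ell$ in \eqref{hessR}, for $(p,q)=(b,i)$, is \eqref{L3}. So Lemma \ref{algebra} applies.

The first equation of \eqref{C} gives $\partial_pC^0_{pq}=0$. Thus $C^0$ is closed and coclosed, and its components are harmonic. The second equation of \eqref{C} shows that $\zeta$ is harmonic too. Furthermore $\Delta T_q=\partial_q\partial_pT_p=-2\partial_q\zeta$. Hence the term of degree $2\ell-4$ of $I$ is
$$
I_0=|\partial^2e|^2+2|\partial\theta|^2+2|F^{ai}_{bj}-F^{aj}_{bi}|^2-2|F^{ai}_{bj}|^2+6|\zeta|^2-6\langle\partial\zeta,T\rangle .
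$$
By \eqref{gauss}, $\int\langle\partial\zeta,T\rangle\,d\gamma=-\int|\partial\zeta|^2d\gamma\leq0$. Since $F$ is harmonic, \eqref{fischer} and Lemma \ref{algebra} give
$$
\int I_0\,d\gamma\geq\mathcal{Q}>0,
$$
which contradicts \eqref{sign}.

So $H$ is a parallel projection. If $M$ is complete, it is rigid by \cite{PW1}. Conversely, every point of the zero section of a rigid soliton satisfies (i)--(iii).
\end{proof}

To prove Theorem \ref{stable} we linearize at a rigid limit and find an obstruction of second order, as in \cite{CM,LZ}. Here the obstruction comes from a variant of an integral identity of Munteanu and Sesum \cite{MS}. By \eqref{codazzi}, the weighted divergence of $\nabla_pH_{qr}-\nabla_qH_{pr}$ in the index $p$ is $-Z_{qr}$, whereas that of $\nabla_pH_{qr}$ is $-2Z_{qr}$. So on a complete shrinking soliton with bounded curvature,
\begin{equation}\label{obstruction}
\int_M\left(\nabla_pH_{qr}-2\nabla_qH_{pr}\right)\nabla_p(3H^2-2H^3)_{qr}\,e^{-f}dv=0 .
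\end{equation}

\begin{proof}[Proof of Theorem \ref{stable}]
A rigid soliton with $\lambda=1$ has integer scalar curvature, so it suffices to prove rigidity. Suppose that there is a sequence of non-rigid solitons satisfying the hypotheses at points $o$, with $k$ fixed and $\varepsilon\to0$. We omit the sequence index and pass to subsequences freely. Constants $c$ depend only on $n$ and $\Lambda$.

\smallskip
\emph{Step 1: the limit.} Normalize $f$ by $R+|\nabla f|^2=2f$. By Shi's estimates all derivatives of the curvature are uniformly bounded. By the compactness theorem the pointed solitons converge smoothly to a complete soliton (see \cite{CLN} for both results). The limit satisfies the hypotheses of Theorem \ref{main}, so it is rigid with $R=k$. It is therefore finitely covered by $N^k\times\mathbb{R}^{n-k}$, with $N$ compact, simply connected and $Rc_N=g_N$. We lift all limiting tensors to this cover.

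The second variation formula along minimal geodesics from $o$ gives $f\geq\frac12d^2-cd$, where $d$ is the distance to $o$. This justifies the integrations by parts below. It also shows that each sublevel set of $f$ lies in a ball of uniformly bounded radius.

\smallskip
\emph{Step 2: a non-zero linearization.} Let $\|\cdot\|$ be the norm of $L^2(e^{-f}dv)$, and put $\delta=\|\nabla H\|$. Then $\delta\to0$. Also $\delta>0$, since $\nabla H\equiv0$ would imply $H^2=H$ by \eqref{hessR}, and hence rigidity. Multiplying $\Delta_ff=n-2f$ by $|S|^2$ and using $|\nabla f|^2\leq2f$, we get
\begin{equation}\label{tight}
\|f^{1/2}S\|^2\leq n\|S\|^2+2\|\nabla S\|^2
\end{equation}
for every bounded tensor $S$ with bounded derivative.

By \eqref{C}, $\|C\|^2=-2\int\langle\divf C,\nabla H\rangle e^{-f}dv\leq c\delta^2$. Let $X=H-H^2$, so that $|\nabla X|\leq c|\nabla H|$. Pair \eqref{hessR} with $X$, integrate the Hessian term by parts, and apply \eqref{tight} to $X$. This gives $\|X\|^2\leq c\delta(\|X\|+\delta)$, so $\|X\|\leq c\delta$. Then $\|Z\|\leq c\delta$ by \eqref{C}. The Weitzenb\"ock formula now yields
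$$
\|\nabla^2H\|^2\leq\tfrac12\|C\|^2+\|\Delta_fH\|^2+c\delta^2\leq c\delta^2 ,
$$
and \eqref{tight} gives $\|f^{1/2}\nabla H\|\leq c\delta$.

Regard $\nabla H$ and $C$ as forms with values in symmetric tensors. The exterior derivative and weighted divergence of $\nabla H$ are $C$ and $-2Z$. Those of $C$ are linear in $\nabla H$, and so is $\nabla X$. By \eqref{C}, the triple $(X,\nabla H,C)$ thus solves a linear elliptic system whose coefficients converge smoothly. So $\delta^{-1}(X,\nabla H,C)$ converges smoothly on compact sets to a square integrable limit. The bound on $\|f^{1/2}\nabla H\|$ shows that no part of the norm of $\delta^{-1}\nabla H$ escapes to infinity. In particular its limit is non-zero.

Let $e$, $\theta_p^{ai}$, $F^{ai}_{pq}$ and $\rho$ be the limits of $E$, $\nabla_p\Pi_{ai}$, $R_{pqia}$ and $R-k$, each divided by $\delta$. They are square integrable, as are $\nabla\theta$ and $\Delta_f\rho$. We have
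$$
(e,\theta)\neq0,\qquad F_{pq}=\nabla_p\theta_q-\nabla_q\theta_p,\qquad\rho=-\tr e\geq0 .
$$
Equation \eqref{codazzi} gives \eqref{L1} again. Equation \eqref{hessR} gives
\begin{equation}\label{limhess}
y_a\theta_b^{ai}=-\tfrac12\nabla_i\partial_b\rho,\qquad e_{ij}=y_a\theta_j^{ai}+\tfrac12\nabla_i\nabla_j\rho .
\end{equation}
Since $\Delta_f$ is non-positive and essentially self-adjoint, a square integrable solution of $\Delta_fS=2S$ vanishes. We use this three times.

\smallskip
\emph{Step 3: $\theta_b=0$.} By \eqref{Omega}, the right side of \eqref{DK} is $O(\delta^2)$ on compact sets. So the limit of $K/\delta$ solves $\Delta_fS=2S$ and vanishes. By \eqref{four}, $\rho$ is then a constant plus an eigenfunction of $-\Delta_f$ with eigenvalue $2$. The non-zero eigenvalues of $N$ exceed $1$ by Lichnerowicz's estimate, and those of the Gaussian factor are integers. Hence $\rho$ is a function of $x\in N$ plus a function of $y$, and \eqref{limhess} gives $y_a\theta_b^{ai}=0$.

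The limit is flat in the $y$ directions, so \eqref{C} gives $(\divf F)_b=0$. Apply $\divf$ in the index $p$ to $\nabla_pF_{bc}=\partial_bF_{pc}-\partial_cF_{pb}$, and use $\divf(\partial_bS)=\partial_b\divf S+S_b$. The result is $\Delta_fF_{bc}=2F_{bc}$, so $F_{bc}=0$. Now \eqref{codazzi}, for $(p,q,r)=(b,a,i)$, shows that $\theta_b^{ai}=\theta_a^{bi}$. Therefore $y_c\theta_c^{ai}=0$, and $(\Eu+1)\theta_b=y_cF_{cb}=0$. Since $\theta_b$ is smooth at $y=0$, it vanishes.

\smallskip
\emph{Step 4: $\theta_j^{ai}$ is symmetric in $i,j$.} Define a smooth tensor $u_{ij}$ by $u(x,0)=0$ and $\Eu u_{ij}=e_{ij}(x,y)-e_{ij}(x,0)$. Equation \eqref{L1} now reads $\partial_ae_{ij}=\theta_i^{aj}+\Eu\theta_j^{ai}$. Its symmetric and skew parts give
$$
\theta_j^{ai}=\partial_au_{ij}+\omega_{abij}(x)\,y_b ,
$$
where each $\omega_{ab}$ is a $2$-form on $N$. By \eqref{limhess}, $\omega_{ab}=-\omega_{ba}$. The part of $(\divf F)_b^{ai}=0$ that is skew in $a,b$ says that $\omega_{ab}$ is coclosed. By \eqref{mixed}, $R_{abij}/\delta\to-2\omega_{abij}$. We show that $\omega_{ab}$ is exact.

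First, the restriction $Rm^V$ of the curvature to $V$ is $O(\delta)$ on sublevel sets of $f$. Indeed, differentiating \eqref{codazzi} and using the second Bianchi identity gives
$$
\nabla_YR_{pqrs}+H_{pt}R_{tqrs}+H_{qt}R_{ptrs}=O(\delta),
$$
and hence $\nabla_YRm^V+2Rm^V=O(\delta)$. At a maximum point of $|Rm^V|^2$ on a sublevel set one has $Y|Rm^V|^2\geq0$, and the claim follows.

Pull back $V$, with the connection $\Pi\nabla$, to $N\times\{0\}$. These connections converge smoothly to the trivial one. By the claim and the Gauss equation, their curvature is $2\delta\omega+o(\delta)$, up to a sign convention. The Bianchi identity then shows that $\omega$ is closed.

Sweep out a smooth sphere $S^2\to N$ by based loops, beginning and ending with the constant loop. The total change of the holonomy is zero. It is also the integral of the curvature over the sphere, composed with parallel transports that tend to the identity. Dividing by $\delta$ gives $\int_{S^2}\omega_{ab}=0$. By the Hurewicz theorem spheres generate $H_2(N)$, so $\omega_{ab}$ is exact. Being also coclosed, it vanishes.

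\smallskip
\emph{Step 5: $\theta=0$.} On symmetric tensors tangent to $N$, let $L_N=\Delta_N+2Rm$ and $L=L_N+\Delta_y-\Eu$. Since $R_{iaja}/\delta\to-\Delta_yu_{ij}$, the equation $\Delta_fH=-2Z$ gives $(Le)_{ij}=2\Delta_yu_{ij}$. Using $L\Eu u=\Eu Lu+2\Delta_yu$, we find that $\Eu Lu$ is independent of $y$. It vanishes at $y=0$, so $Lu$ is independent of $y$. Differentiating, we see that $\theta^a=\partial_au$ satisfies $L\theta^a=\theta^a$.

Expand $\theta=\sum_d\theta_{(d)}$ in Hermite polynomials of degree $d$ in $y$. Then $L_N\theta_{(d)}=(d+1)\theta_{(d)}$. So the sum is finite, and its terms take values in mutually orthogonal eigenspaces of $L_N$. Moreover $\Eu\theta_{(d)}=d\,\theta_{(d)}+\Delta_y\theta_{(d)}$, and the last term is orthogonal to $\theta_{(d)}$. Therefore
$$
\int\langle\Eu\theta,\theta\rangle\,e^{-f}dv=\sum_dd\,\|\theta_{(d)}\|^2\geq0 .
$$
By Step 2 we may divide \eqref{obstruction} by $\delta^2$ and pass to the limit. Since $3H^2-2H^3-\Pi$ is quadratic in $E$, Steps 3 and 4 show that the integrand tends to
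$$
2|\theta|^2-2\left(\theta_j^{ai}\,\partial_ae_{ij}+|\theta|^2\right)=-2\langle(\Eu+1)\theta,\theta\rangle .
$$
Its integral is zero, and so $\theta=0$.

\smallskip
\emph{Step 6: $e=0$.} Now $F=0$. Since $R_{acbc}=-E_{ab}-R_{aibi}$, we have $Z_{ab}/\delta\to-e_{ab}$. Thus $\Delta_fe_{ab}=2e_{ab}$, and $e_{ab}=0$. By \eqref{limhess}, $e_{ij}=\frac12\nabla_i\nabla_j\rho$. So $\rho=-\frac12\Delta_N\rho$ has mean zero on each $N\times\{y\}$. Since $\rho\geq0$, we get $\rho=0$ and $e=0$. This contradicts $(e,\theta)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{csc}]
Since $R$ is constant, $|Rc|^2=\lambda R$, and $2K=|\nabla H|^2$ by \eqref{four}. Also $H^2=H$ at $o$ by \eqref{hessR}, so $R/\lambda$ is an integer. Thus (a) follows from Theorem \ref{main} and (c) from Theorem \ref{stable}.

At $o$ the tensor $\nabla H$ is totally symmetric by \eqref{codazzi}. The derivative of \eqref{hessR} gives $(h_p+h_q+h_r-1)\nabla_pH_{qr}=0$ there, for all $p,q,r$. Hence, at $o$,
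$$
\Delta\tr H^3=-6K+6\sum h_r(\nabla_pH_{qr})^2=-6K+2|\nabla H|^2=-|\nabla H|^2 .
$$
If $\tr Rc^3$ is constant, then so is $\tr H^3$. So (b) implies (a).
\end{proof}

\begin{remark}\label{examples}
We finish with examples, given by the Calabi ansatz as in \cite{FIK}. Let $0<\kappa<1$, and let $\Sigma$ be the simply connected surface of constant curvature $\kappa-1$. Let $\alpha$ be a primitive of $\kappa$ times its area form. For $t\geq0$ and $\psi\in\mathbb{R}/2\pi\mathbb{Z}$, put
$$
g=\frac{dt^2}{\Theta}+\Theta\,(d\psi+\alpha)^2+(1+\kappa t)g_\Sigma,\qquad
\Theta=2t-\frac{2\kappa(e^{-t}-1+t)}{1+\kappa t}.
$$
Since $\Theta'(0)=2$ and $t\leq\Theta\leq2t$, this is a complete K\"ahler metric on $\Sigma\times\mathbb{R}^2$. The eigenvalues of $\nabla^2t$ and of $Rc$, on the fibre and on the base, are
$$
\nabla^2t:\ \ \frac{\Theta'}2,\ \ \frac{\kappa\Theta}{2(1+\kappa t)};\qquad\quad
Rc:\ \ -\frac{(\Delta t)'}2,\ \ \frac{2(\kappa-1)-\kappa\Delta t}{2(1+\kappa t)} .
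$$
One checks that $\Delta t+\Theta=2t+2$. So \eqref{soliton} holds with $f=-t$ and $\lambda=-1$, and
$$
R=-2+\frac{2\kappa(e^{-t}-1+t)}{1+\kappa t}\geq2\lambda .
$$
At the critical set $t=0$ the scalar curvature attains its global minimum, $\operatorname{rank}Rc=2=R/\lambda$, and $K=-\Theta''(0)=2\kappa$. The soliton is not rigid. So the bound in (iii) cannot be replaced by any positive number.

As $\kappa\to0$ these metrics converge to $\mathbb{H}^2\times\mathbb{R}^2$ with uniformly bounded curvature. Hence Theorem \ref{stable} has no expanding analogue. For $\kappa<0$ the same formulas define, near $t=0$, a soliton with non-constant $R$ that satisfies (ii) and (iii). Finally, take the complete surface $dt^2/\Theta+\Theta\,d\psi^2$ with $\Theta=4(t-1+e^{-t/2})$, $f=-t/2$ and $\lambda=-1$. It is a soliton with $R=-e^{-t/2}$, and it satisfies (i) and (iii).
\end{remark}

\end{document}
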